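\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,stmaryrd}
\title{{\bf Tensor product bifunctors for vertex algebra modules without the compatibility condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{exam}[rema]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\comp}{\mathrm{COMP}}
\newcommand{\lgr}{\mathrm{LGR}}
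\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\hb}{\boxbslash}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang construct the $P(z)$-tensor product of two modules $W_1$, $W_2$ from the functionals on $W_1\otimes W_2$ that satisfy a compatibility condition and a local grading restriction condition. We show that if the vertex algebra has no nonzero commutative quotient, for instance if its central charge is nonzero, then these functionals are just the elements of the stable graded subspaces of $(W_1\otimes W_2)^*$ with finite-dimensional components. The compatibility condition and the lower bound on weights are both automatic. Except for the one-dimensional algebra, the hypothesis is also necessary. For an arbitrary M\"obius vertex algebra, we prove that lower truncation alone implies the Jacobi identity, and we identify the resulting weak module.
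\end{abstract}

\tableofcontents
\vspace{2em}

Let $V$ be a M\"obius or conformal vertex algebra and let $W_1$, $W_2$ be strongly graded generalized $V$-modules. The main theorem of \cite{HLZ4}, Theorem 5.50, describes the subspace $W_1\hb_{P(z)}W_2$ of $(W_1\otimes W_2)^*$ whose contragredient is the $P(z)$-tensor product when this product exists. It places five requirements on a functional $\lambda$: lower truncation, a compatibility formula, a grading condition, and, for the space generated by $\lambda$, finite-dimensionality of the homogeneous components and a lower bound on the weights. We prove that three of the five can be deleted. If $V$ has no nonzero commutative quotient, then
\[
W_1\hb_{P(z)}W_2=\sum\left\{M\subset (W_1\otimes W_2)^*\;\middle|\;
\begin{array}{l} M\mbox{ is stable and graded, with}\\ \mbox{finite-dimensional components}\end{array}\right\}.
\]
Here $M$ is not assumed to be a module. The result covers all conformal vertex algebras of nonzero central charge and all simple noncommutative M\"obius vertex algebras in the setting of \cite{HLZ4}, with no cofiniteness assumption. For $V\ne\C\vac$ the formula holds for all $W_1,W_2$ only under our hypothesis (Theorem \ref{main}). Section 1 contains the statements and the constructions. The three theorems on which the constructions rest are proved in Section 2.

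\section{The $P(z)$- and $Q(z)$-tensor product bifunctors from a finiteness condition}

The compatibility condition was introduced by Huang and Lepowsky (see \cite{HL}). Theorems 5.44, 5.45 and 5.48 of \cite{HLZ4} show that the functionals satisfying it form a weak module. Li \cite{L1}, \cite{L2} interpreted the condition by means of regular representations. The construction has since been extended to categories not closed under contragredients \cite{H}, to twisted modules \cite{DH} and to Riemann surfaces of higher genus \cite{GZ}. Each of these extensions keeps the compatibility condition in some form.

The closest earlier work is the paper \cite{HLLZ} of Huang, Lepowsky, Li and Zhang. They showed by examples that a module inside $(W_1\otimes W_2)^*$ need not consist of compatible functionals. They also gave a sufficient condition, satisfied when the central charge is nonzero, for the commutator formula for an intertwining operator to imply the Jacobi identity. This yields compatibility for a subspace that is already known to be a module. We remove that assumption and the lower bound on weights, and we replace the sufficient condition by an exact description. The first of these steps depends on the ambient space: by Proposition A.2 of \cite{HLLZ}, lower truncation and the commutator formula do not make an abstract representation into a module.

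\subsection{The conditions on functionals, and rational functions}

We use the setting of \cite{HLZ1} and \cite{HLZ4}. Thus $A\subset\tilde A$ are abelian groups, $V$ is a strongly $A$-graded M\"obius or conformal vertex algebra, $z\in\C^\times$, and $W_1$, $W_2$ belong to the category $\mathcal{GM}_{sg}$ of strongly $\tilde A$-graded generalized modules. Such a module is doubly graded, $W=\coprod W^{(\beta)}_{[n]}$ with $\beta\in\tilde A$ and $n\in\C$; its components are finite-dimensional, and $W^{(\beta)}_{[n+k]}=0$ for $k\in\Z$ sufficiently negative. For a vertex operator algebra we take $A=\tilde A=0$. A {\it vertex algebra module} is a module for the underlying vertex algebra in the sense of \cite{LL}, with no grading or $\mathfrak{sl}(2)$-action. A {\it homomorphism} is a linear map commuting with all the modes $v_n$.

Put $E=(W_1\otimes W_2)^*$ and $R=\C[t,t^{-1},(t-z)^{-1}]$. The degree of a rational function is its order of growth at $\infty$. For $v\in V$ and $f\in R$ define an operator on $W_1\otimes W_2$ by
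\[
\Delta(v\otimes f)=\res_x f(z+x)Y_1(v,x)\otimes 1+1\otimes\res_t f(t)Y_2(v,t),
\]
where $f(z+x)$ is expanded at $x=0$ and $f(t)$ at $t=0$. Write $\Delta_n(v)=\Delta(v\otimes t^n)$. The involution
\[
(v\otimes f(t))^o=e^{t^{-1}L(1)}(-t^2)^{L(0)}v\otimes t^{-2}f(t^{-1})
\]
of $V\otimes\C(t)$ exchanges $V\otimes R$ and $V\otimes R^o$, where $R^o=\C[t,t^{-1},(z^{-1}-t)^{-1}]$. Definition 5.3 of \cite{HLZ4} reads
\[
\tau_{P(z)}(\xi)\lambda=\lambda\circ\Delta(\xi^o)\qquad(\xi\in V\otimes R^o,\ \lambda\in E).
\]
We abbreviate $\tau_{P(z)}$, $Y'_{P(z)}$, $L'_{P(z)}(j)$ to $\tau$, $Y'$, $L'(j)$. So $Y'(v,x)=\sum_n\tau(v\otimes t^n)x^{-n-1}$, and with $Y_2^o(v,x)=Y_2(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1})$ we have
\begin{align}
(Y'(v,x)\lambda)(w_1\otimes w_2)={}&\lambda(w_1\otimes Y_2^o(v,x)w_2)\nonumber\\
&+\res_{x_0}z^{-1}\delta\Big(\frac{x^{-1}-x_0}{z}\Big)\lambda(Y_1(e^{xL(1)}(-x^{-2})^{L(0)}v,x_0)w_1\otimes w_2),\label{Y'}\\
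L'(j)\lambda={}&\lambda\circ\Big(\sum_{i=0}^{1-j}\binom{1-j}{i}z^iL(-j-i)\otimes1+1\otimes L(-j)\Big)\label{L'}
\end{align}
for $j=-1,0,1$. On all of $E$ these operators satisfy the vacuum property, the $L(-1)$-derivative property, the commutator formula, the $\mathfrak{sl}(2)$-relations and the usual formulas for $[L'(j),Y'(v,x)]$ (\cite{HLZ4}, Propositions 5.8, 5.9, 5.14 and 5.15).

A subspace of $E$ is {\it stable} if it is preserved by all $\tau(v\otimes t^n)$ and $L'(j)$. Let $E^{(\beta)}_{[n]}$ be the space of generalized $L'(0)$-eigenvectors of eigenvalue $n$ that vanish on the components of $W_1\otimes W_2$ of $\tilde A$-degree different from $-\beta$. The space $E_{\rm gr}=\coprod E^{(\beta)}_{[n]}$ is stable, and the operators have their usual degrees on it (\cite{HLZ4}, Remark 5.42). In particular,
\begin{equation}\label{degrees}
E^{(\beta)}_{[n]}\circ\Delta_k(v)\subset E^{(\beta+\alpha)}_{[n+k+1-d]}\qquad\mbox{for }v\in V^{(\alpha)}_{(d)}.
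\end{equation}
For $\lambda\in E_{\rm gr}$, let $W_\lambda$ be the smallest stable doubly graded subspace containing $\lambda$. The five requirements on $\lambda\in E$ are the following.
\begin{description}
\item[(T)] For each $v\in V$, $\tau(v\otimes t^n)\lambda=0$ for $n$ sufficiently large.
\item[(C)] $\tau(v\otimes f)\lambda=\sum_nc_n\tau(v\otimes t^n)\lambda$ for all $v\in V$ and $f\in R^o$, where $\sum_n c_nt^n$ is the expansion of $f$ at $0$.
\item[(G)] $\lambda\in E_{\rm gr}$.
\item[(F)] Each $(W_\lambda)^{(\beta)}_{[n]}$ is finite-dimensional.
\item[(B)] For each $\beta$ and $n$, $(W_\lambda)^{(\beta)}_{[n+k]}=0$ for $k\in\Z$ sufficiently negative.
\end{description}
The $P(z)$-compatibility condition consists of (T) and (C). The $P(z)$-local grading restriction condition consists of (G), (F) and (B). We denote the corresponding subspaces of $E$ by $\comp$ and $\lgr$. We write $\LT$ for the subspace defined by (T) alone, and $\fin$ for the one defined by (G) and (F). Thus $\fin$ is the sum of the stable doubly graded subspaces with finite-dimensional components. Clearly $\lgr\subset\LT\cap\fin$. We form $W_1\hb_{P(z)}W_2$ in $\mathcal{GM}_{sg}$, so that Theorem 5.50 of \cite{HLZ4} says
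\begin{equation}\label{HLZ}
W_1\hb_{P(z)}W_2=\comp\cap\lgr.
\end{equation}

The spaces $\LT=\LT(W_1,W_2)$ and $\comp=\comp(W_1,W_2)$ make sense for any two vertex algebra modules, and the next lemma holds in that generality.

\begin{lemma}\label{rational}
(a) A functional $\lambda$ lies in $\LT$ if and only if for each $v\in V$ there is $N\in\N$ with the following property. For all $w_1\in W_1$ and $w_2\in W_2$, the series $\lambda(w_1\otimes Y_2(v,t)w_2)$ is the expansion at $0$ of a function $F\in R$ of degree at most $N$, and
\begin{equation}\label{defect}
\lambda(Y_1(v,x)w_1\otimes w_2)-F(z+x)\in\C[[x]].
\end{equation}
(b) It lies in $\comp$ if and only if, in addition, all the differences (\ref{defect}) are zero.
\end{lemma}
\pf The element $(v\otimes f(t))^o$ is a finite sum $\sum v^i\otimes t^{k_i}f(t^{-1})$, where the $v^i$ and $k_i$ depend only on $v$. As $o$ is an involution, (T) says that for each $v$ we have $\lambda\circ\Delta_{-n}(v)=0$ for large $n$. Conditions (T) and (C) together say that for each $v$ we have $\tau(v\otimes f)\lambda=0$ whenever $f\in R^o$ vanishes to sufficiently high order at $0$. Equivalently, for each $v$ we have $\lambda\circ\Delta(v\otimes f)=0$ whenever $f\in R$ has sufficiently negative degree.

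Put $B(t)=\lambda(w_1\otimes Y_2(v,t)w_2)$ and $P(t)=\sum_{i\ge0}\lambda(v_iw_1\otimes w_2)(t-z)^{-i-1}$. For $n\ge1$ the residues of $t^{-n}P(t)$ at $0$ and $z$ add up to zero. Hence $\lambda(\Delta_{-n}(v)(w_1\otimes w_2))$ is the coefficient of $t^{n-1}$ in $B-P$, with $P$ expanded at $0$. These numbers vanish for all $n\ge N+2$ exactly when $B-P$ is a Laurent polynomial of degree at most $N$. This proves (a), with $F=P+(B-P)$.

Now let $\lambda\in\LT$. If $\deg f\le-N-2$, the residue theorem for $fF$ shows that $\lambda(\Delta(v\otimes f)(w_1\otimes w_2))$ is the residue in $x$ of the product of $f(z+x)$ and the difference (\ref{defect}). This proves one direction of (b). For the other, take $f=t^{-n}(t-z)^{-j}$ with $n$ fixed and large and $j=1,2,\dots$. \epfv

\subsection{Commutative quotients and the module $\widetilde W$}

For a subspace $P$ of a vertex algebra module, set
\[
P^+=\mathrm{span}\{v_nw\mid v\in V,\ n\ge0,\ w\in P\}.
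\]
The use of the nonnegative modes in this problem goes back to \cite{HLLZ}; see also \cite{D} for the case of ideals. We make no claim of novelty for the next lemma or for the case $W^+=W$ of Proposition \ref{universal}.

\begin{lemma}\label{plus}
The space $P^+$ is a submodule.
\end{lemma}
\pf Let $u,v\in V$ and $w\in P$. For large $l$, weak associativity gives
\begin{equation}\label{wa}
(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)w=(x_0+x_2)^lY(Y(u,x_0)v,x_2)w.
\end{equation}
Reduce all coefficients modulo $P^+$. The right-hand side then has no negative powers of $x_2$. Suppose that $Y(u,x_0)v_nw\not\equiv0$ for some $n\ge0$, and take the largest such $n$. The coefficient of $x_2^{-n-1}$ on the left is $x_0^lY(u,x_0)v_nw\not\equiv 0$, a contradiction. \epfv

For a vertex algebra module $W$, put $W^\ab=W/W^+$ and write $\bar w$ for the class of $w$. If $W$ is in $\mathcal{GM}_{sg}$, then $W^+$ is doubly graded. It is also $\mathfrak{sl}(2)$-stable, because
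\begin{equation}\label{bracket}
[L(j),v_n]=\sum_{i=0}^{j+1}\binom{j+1}{i}(L(i-1)v)_{n+j+1-i}.
\end{equation}
So $W^\ab$ is in $\mathcal{GM}_{sg}$. In particular $V^+$ is an ideal, and $V^\ab$ is the largest commutative quotient of $V$. The condition $V^+=V$ therefore means that $V$ has no nonzero commutative quotient. It holds if $V$ is simple and noncommutative. It also holds if $V$ is conformal of central charge $c\ne0$, since $\omega_3\omega=\frac c2\vac$. For $n\ge0$ the commutator formula gives
\begin{equation}\label{invert}
(u_nv)_{-1}=\sum_{i=0}^n(-1)^i\binom ni[u_{n-i},v_{i-1}].
\end{equation}
With Lemma \ref{plus}, this shows that $V^+=V$ implies $W^+=W$ for every vertex algebra module $W$.

Suppose that a vector $w$ is annihilated by all nonnegative modes. Then (\ref{wa}) holds with $l=0$, and setting $x_2=0$ shows that $v\mapsto v_{-1}w$ is a homomorphism. Hence, if $V$ acts on $V\otimes W^\ab$ through the first factor, the map
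\[
\pi:V\otimes W^\ab\to W^\ab,\qquad v\otimes\bar w\mapsto v_{-1}\bar w,
\]
is a homomorphism.

\begin{defi}{\rm
For a vertex algebra module $W$, let
\[
\widetilde W=\{(w,\xi)\in W\oplus(V\otimes W^\ab)\mid\bar w=\pi(\xi)\},
\]
and define $\iota:W\to\widetilde W$ by $\iota(w)=(w,\vac\otimes\bar w)$.}
\end{defi}

The map $\iota$ commutes with the nonnegative modes, and $\widetilde W/\iota(W^+)=V\otimes W^\ab$. If $W$ is in $\mathcal{GM}_{sg}$, give $V\otimes W^\ab$ the tensor product action of $\mathfrak{sl}(2)$. By (\ref{bracket}), $\pi$ is equivariant. So $\mathfrak{sl}(2)$ acts on $\widetilde W$, and $\iota$ is equivariant. If $W^+=W$, then $\iota$ is an isomorphism of modules.

\begin{propo}\label{universal}
The module $\widetilde W$ is generated by $\iota(W)$. Let $X$ be a vertex algebra module and let $\phi:W\to X$ be a linear map commuting with the nonnegative modes. Then $\phi=\tilde\phi\circ\iota$ for a unique homomorphism $\tilde\phi:\widetilde W\to X$.
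\end{propo}
\pf The space $\iota(W)$ contains $\iota(W^+)$, and its image $\vac\otimes W^\ab$ generates the quotient. This proves the first assertion and the uniqueness.

Let $P=\{(\iota w,\phi w)\mid w\in W\}\subset\widetilde W\oplus X$. Then $P^+=\{(\iota w,\phi w)\mid w\in W^+\}$, and this is a submodule by Lemma \ref{plus}. The nonnegative modes annihilate $P/P^+$, so
\[
\sigma:V\otimes W^\ab\to(\widetilde W\oplus X)/P^+,\qquad v\otimes\bar w\mapsto v_{-1}(\iota w,\phi w)+P^+,
\]
is a homomorphism. Write its image as $\Gamma/P^+$, where $\Gamma$ is a submodule containing $P$. The projection $\Gamma\to\widetilde W$ maps $P^+$ bijectively onto $\iota(W^+)$. The induced map $\Gamma/P^+\to V\otimes W^\ab$ is a left inverse of the surjection $\sigma$, so it is also bijective. Thus $\Gamma$ is the graph of a homomorphism $\tilde\phi$, and $\tilde\phi\circ\iota=\phi$. \epfv

\subsection{The $P(z)$-tensor product}

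The next three theorems are proved in Section 2. The first removes the hypothesis (C) from Theorems 5.44 and 5.48 of \cite{HLZ4}. The second determines what is obtained in this way. Neither needs any further assumption on $V$.

\begin{theo}\label{jacobi}
The space $\LT$ is stable, and the Jacobi identity for $Y'$ holds on each of its elements. Consequently $\LT$ is the largest weak $V$-module in $(W_1\otimes W_2)^*$.
\end{theo}

\begin{theo}\label{iso}
The map $\lambda\mapsto\lambda\circ(\iota\otimes1)$ is a bijection
\[
\comp(\widetilde W_1,W_2)\longrightarrow\LT(W_1,W_2)
\]
commuting with $Y'$ and the $L'(j)$. In particular, if $W_1^+=W_1$, then (T) implies (C).
\end{theo}

The third theorem shows that a small part of (F) already implies (B).

\begin{theo}\label{one}
Assume that $V$ is conformal or that $V^+=V$. Let $M\subset E_{\rm gr}$ be a stable doubly graded subspace. Suppose that for each $\beta\in\tilde A$ and $n\in\C$, at least one of the spaces $M^{(\beta)}_{[n+k]}$, $k\in\Z$, is finite-dimensional. Then for each $\beta$ and $n$, $M^{(\beta)}_{[n+k]}=0$ for $k$ sufficiently negative.
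\end{theo}

We can now decide, for each pair of modules, whether the compatibility condition is needed in (\ref{HLZ}).

\begin{theo}\label{pairs}
For $W_2\ne0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\LT=\comp$.
\item[(ii)] $W_1\hb_{P(z)}W_2=\lgr$.
\item[(iii)] Either $W_1^+=W_1$, or there is a linear map $\chi:V\to\C$ such that $Y(v,x)$ acts as the scalar $\chi(v)$ on both $W_1^\ab$ and $W_2$, for all $v\in V$.
\end{enumerate}
Moreover, if $V$ is conformal or $V^+=V$, then $\lgr=\fin$ for all $W_1$ and $W_2$.
\end{theo}
\pf The last assertion is Theorem \ref{one} applied to $M=W_\lambda$. Since $\lgr\subset\LT$, formula (\ref{HLZ}) shows that (i) implies (ii).

Assume (iii). If $W_1^+=W_1$, then (i) holds by Theorem \ref{iso}. In the other case let $\lambda\in\LT$. The function $F$ of Lemma \ref{rational} is the constant $\chi(v)\lambda(w_1\otimes w_2)$. By (\ref{defect}), $\lambda$ vanishes on $W_1^+\otimes W_2$. Hence $\lambda(Y_1(v,x)w_1\otimes w_2)$ is the same constant, and $\lambda\in\comp$.

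Finally assume (ii) and $W_1^\ab\ne0$. Define $\Phi:(W_1^\ab)'\otimes W_2'\to E$ by
\[
\Phi(\theta\otimes w_2')(w_1\otimes w_2)=\langle e^{zL(1)}\theta,\bar w_1\rangle\langle w_2',w_2\rangle.
\]
The second term of (\ref{Y'}) involves only nonnegative modes on $W_1$, so $\Phi$ intertwines $1\otimes Y_2'$ with $Y'$. By (\ref{L'}) and the identity $e^{zL(1)}L(j)e^{-zL(1)}=\sum_i\binom{1-j}{i}z^iL(j+i)$, it intertwines the tensor product action of $\mathfrak{sl}(2)$ with the $L'(j)$. It also preserves $\tilde A$-degrees. For fixed $\gamma$ and $n$, the space
\[
\Big(\coprod_{k\in\Z}((W_1^\ab)')^{(\gamma)}_{[n+k]}\Big)\otimes W_2'
\]
is preserved by these actions and satisfies both grading restrictions. So the image of $\Phi$ lies in $\lgr$, and hence in $\comp$. Since $e^{zL(1)}$ is invertible on $(W_1^\ab)'$, Lemma \ref{rational}(b) gives
\[
\langle\theta,Y(v,x)\bar w_1\rangle\langle w_2',w_2\rangle=\langle\theta,\bar w_1\rangle\langle w_2',Y_2(v,z+x)w_2\rangle
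\]
for all $\theta$, $\bar w_1$, $w_2'$, $w_2$. Taking $\langle\theta,\bar w_1\rangle=1$, we see that $Y_2(v,t)$ is a scalar Laurent polynomial. Its derivative is $[L(-1),Y_2(v,t)]=0$, so it is a constant $\chi(v)$. Taking $\langle w_2',w_2\rangle=1$, we find that $Y(v,x)=\chi(v)$ on $W_1^\ab$ as well. \epfv

Our main result follows.

\begin{theo}\label{main}
For $V\ne\C\vac$, the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ has no nonzero commutative quotient.
\item[(ii)] For all $W_1$ and $W_2$, the $P(z)$-compatibility condition is equivalent to the lower truncation condition (T).
\item[(iii)] For all $W_1$ and $W_2$, the space $W_1\hb_{P(z)}W_2$ is the sum of the stable doubly graded subspaces of $(W_1\otimes W_2)^*$ with finite-dimensional components.
\end{enumerate}
\end{theo}
\pf If $V^+=V$, then $W_1^+=W_1$ for every $W_1$, and Theorem \ref{pairs} gives (ii) and (iii). Conversely, we have $W_1\hb_{P(z)}W_2\subset\lgr\subset\fin$. So either of (ii), (iii) implies the equivalent conditions of Theorem \ref{pairs} for $W_1=W_2=V$. As $V\ne\C\vac$, it does not act on itself by scalars. Thus $V^+=V$. \epfv

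Suppose that $V^+=V$. By Proposition 5.37 of \cite{HLZ4}, the $P(z)$-tensor product then exists in $\mathcal{GM}_{sg}$ exactly when $\fin$ is an object of that category, and it is $\fin'$. By Theorem \ref{one}, this is the case exactly when the components of $\fin$ are finite-dimensional.

\begin{rema}{\rm
What we have proved when $V^+=V$ is the equality $\comp\cap\lgr=\fin$, which does not refer to a category. It can therefore be substituted into Theorem 5.50 of \cite{HLZ4} for every category allowed there, and into the generalization of that theorem in \cite{H}. In the $L(0)$-semisimple version one intersects both sides with the span of the eigenvectors of $L'(0)$.}
\end{rema}

In the most common situations a single condition on $\lambda$ is enough. Let $U_0$ be the algebra of operators on $E$ spanned by the products of operators $\tau(v\otimes t^n)$, with each $v$ homogeneous, that have total weight zero.

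\begin{corol}\label{U0}
Let $V=\C\vac\oplus\coprod_{n>0}V_{(n)}$ be a vertex operator algebra with $V^+=V$. Assume that $V$ is strongly finitely generated, or that $W_1$ and $W_2$ are $C_1$-cofinite. Then
\[
W_1\hb_{P(z)}W_2=\{\lambda\in(W_1\otimes W_2)^*\mid\dim U_0\lambda<\infty\}.
\]
\end{corol}
\pf The inclusion from left to right follows from (G) and (F). Conversely let $\dim U_0\lambda<\infty$. Since $L'(0)\in U_0$, the functional $\lambda$ is a sum of generalized eigenvectors lying in $U_0\lambda$. So we may assume that it has a single weight $h$. The weights of $M=W_\lambda$ lie in $h+\Z$, and $M_{[h]}=U_0\lambda$. By Theorem \ref{one}, $M$ is lower bounded. By Theorems \ref{jacobi} and \ref{iso}, it is a generalized module contained in $\comp$. It remains to prove (F).

If $W_1$ and $W_2$ are $C_1$-cofinite, then a lower-bounded module generated by a compatible generalized eigenvector is grading-restricted. This is Assumption 12 of \cite{H}, verified for $C_1$-cofinite modules in Section 4 there on the basis of \cite{M}.

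If $V$ has a finite set of homogeneous strong generators of positive weight, we use the standard spanning argument (cf.\ \cite{KL}). Let $G_p$ be the span of the vectors $v^1_{n_1}\cdots v^k_{n_k}y$ with $y\in M_{[h]}$ and $\sum\wt v^i\le p$. By the iterate formula we may take the $v^i$ to be generators. By the commutator formula the factors commute modulo $G_{p-1}$. Induction on $p$ shows that $M$ is spanned by such vectors in which the modes of weight zero act first, those of negative weight next, and those of positive weight last. The first group preserves $M_{[h]}$. Only finitely many products from the second group are nonzero on $M_{[h]}$, since $M$ is lower bounded. Only finitely many products from the third group have a given weight. This proves (F). \epfv

The following examples show that the remaining hypotheses cannot simply be dropped.

\begin{exam}{\rm
Condition (F) does not follow from (T), (C) and (G), even for irreducible $C_1$-cofinite modules. Let $V$ be the rank one Heisenberg vertex operator algebra, with generator $a$, relations $[a_m,a_n]=m\delta_{m+n,0}$ and $\omega=\frac12a_{-1}a$. Let $W_2=V$, and let $W_1=\C[a_{-1},a_{-2},\dots]e$ be the Fock module with $a_0=1$. The quotient $Q=W_1/\sum_{n\ge2}a_{-n}W_1$ has the basis $e_n=a_{-1}^ne$, on which $L(0)e_n=(n+\frac12)e_n$ and $L(-1)e_n=e_{n+1}$.

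For $\alpha\in Q^*$, normal ordering shows that $\alpha(Y(v,x)w)\in\C[x^{-1}]$. So we can set $\lambda_\alpha(w\otimes v)=\alpha(Y(v,-z)w)$. By locality, $\alpha(Y(u,x_1)Y(v,x_2)w)$ is the expansion of some $H\in\C[x_1^{\pm1},x_2^{\pm1},(x_1-x_2)^{-1}]$ of degree at most $0$ in $x_1$. Lemma \ref{rational}, with $F(t)=H(t-z,-z)$, gives $\lambda_\alpha\in\comp$. Taking residues at $\infty$, we get
\[
L'(0)\lambda_\alpha=\lambda_{\alpha\circ(L(0)+zL(-1))},\qquad\lambda_\alpha\circ\Delta_{-1}(a)=\lambda_{\alpha\circ a_{-1}}.
\]
Now let $\alpha(e_n)=n!\,(-z)^{-n}$. Then $\lambda_\alpha$ has weight $-\frac12$, and $\lambda_\alpha\circ\Delta_{-1}(a)^k$ is a nonzero vector of weight $-\frac12-k$ for every $k\in\N$. So (B) fails, and by Theorem \ref{one} so does (F).}
\end{exam}

\begin{exam}{\rm
In Corollary \ref{U0} one cannot replace $U_0$ by the algebra generated by the modes of weight zero. Take $W_1=W_2=V$ and $\lambda=\vac'\otimes\vac'$, where $\vac'$ is the projection onto $V_{(0)}=\C\vac$. If $\wt v=d>0$, then $\vac'\circ v_i=0$ for $0\le i\le d-1$, so $\lambda\circ\Delta_{d-1}(v)=0$. Thus the modes of weight zero preserve $\C\lambda$. If $\lambda$ satisfied (T), the functions $F$ of Lemma \ref{rational} would be Laurent polynomials. Then (\ref{defect}) would give $\vac'(V^+)=0$, which is false.}
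\end{exam}

\begin{exam}{\rm
Theorem \ref{one} needs some hypothesis in the M\"obius case. Let $V=\C\vac$, let $W_1$ be a lowest weight Verma module for $\mathfrak{sl}(2)$, and let $W_2=\C$. Then $W_1$ is free of rank one over $\C[L(0)+zL(-1)]$, so every complex number is an eigenvalue of $L'(0)$ with a one-dimensional eigenspace. The sum of these eigenspaces is stable and is not lower bounded. For a nonconformal $V$ with $V^+\ne V$, we do not determine the individual pairs for which $\lgr=\fin$.}
\end{exam}

\subsection{The $Q(z)$-tensor product}

As in \cite{HL}, the two kinds of action are related by a change of coordinate. For $f\in\C[t,t^{-1},(z+t)^{-1}]$, the operators of Section 5.3 of \cite{HLZ4} are
\begin{align*}
\tau_{Q(z)}(v\otimes f)\lambda&=\lambda\circ\big(\res_yf(y-z)Y_1^o(v,y)\otimes1-1\otimes\res_yf(y-z)Y_2(v,y)\big),\\
L'_{Q(z)}(j)\lambda&=\lambda\circ\sum_{i=0}^{j+1}\binom{j+1}{i}(-z)^i\big(L(i-j)\otimes1-1\otimes L(j-i)\big),
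\end{align*}
where $f(y-z)$ is expanded at $\infty$ in the first residue and at $0$ in the second. The $Q(z)$-versions of the five conditions are defined from these operators in the same way. The analogue of (\ref{HLZ}) is the last theorem of that section.

\begin{propo}
Theorems \ref{jacobi}, \ref{one}, \ref{pairs} and \ref{main} and Corollary \ref{U0} hold for $Q(z)$, with $W_1$ and $W_2$ interchanged in Theorem \ref{pairs}(iii).
\end{propo}
\pf Put $\zeta=-z^{-1}$ and $g=(-z^{-2})^{L(0)}e^{z^{-1}L(1)}$, using any logarithm of $-z^{-2}$. Define a bijection $\Psi:(W_2\otimes W_1)^*\to(W_1\otimes W_2)^*$ by
\[
(\Psi\mu)(w_1\otimes w_2)=\mu(gw_2\otimes e^{zL(1)}w_1).
\]
It preserves $\tilde A$-degrees. The $\mathfrak{sl}(2)$-conjugation formulas (\cite{FHL}, \cite{HLZ2}) give
\begin{align*}
e^{-zL(1)}Y_1^o(v,x)e^{zL(1)}&=Y_1^o(v,x+z),\\
gY_2(v,y)g^{-1}&=Y_2\big(e^{(y-z)L(1)}(-(y-z)^{-2})^{L(0)}v,\ (y-z)^{-1}-\zeta\big),\\
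e^{-zL(1)}L(-j)e^{zL(1)}&=\sum_i\binom{j+1}{i}(-z)^iL(i-j),\\
g^{-1}\Big(\sum_i\binom{1-j}{i}\zeta^iL(-j-i)\Big)g&=-\sum_i\binom{j+1}{i}(-z)^iL(j-i),
\end{align*}
with the second line expanded at $y=0$. In the definition of $\tau_{P(\zeta)}(v\otimes f)$, substitute $t=x^{-1}$ in the residue at $0$ and $t=(y-z)^{-1}$ in the residue at $\zeta$. The first two formulas then give $\Psi\tau_{P(\zeta)}(v\otimes f)=\tau_{Q(z)}(v\otimes f)\Psi$. The last two give $\Psi L'_{P(\zeta)}(j)=L'_{Q(z)}(j)\Psi$. So $\Psi$ carries each $P(\zeta)$-condition for $(W_2,W_1)$ to the corresponding $Q(z)$-condition for $(W_1,W_2)$. \epfv

\section{Proofs of the three basic theorems}

We prove Theorems \ref{jacobi}, \ref{iso} and \ref{one} in turn. The three arguments are independent of one another.

\subsection{Proof of Theorem \ref{jacobi}}

The commutator formula and the formulas for $[L'(j),Y'(v,x)]$ show that $\LT$ is stable. Fix $\lambda\in\LT$ and $u,v\in V$. For $n\in\Z$ set
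\begin{align*}
J_n={}&(x_1-x_2)^nY'(u,x_1)Y'(v,x_2)\lambda-(-x_2+x_1)^nY'(v,x_2)Y'(u,x_1)\lambda\\
&-\res_{x_0}x_0^nx_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)Y'(Y(u,x_0)v,x_2)\lambda,
\end{align*}
with binomials expanded in nonnegative powers of the second summand. These series exist by (T), and the Jacobi identity says that they all vanish. We have $(x_1-x_2)J_n=J_{n+1}$, and $J_0=0$ by the commutator formula. It therefore suffices to show that $J_{n+1}=0$ implies $J_n=0$.

Fix $w_1\in W_1$. Multiplying the last term of (\ref{Y'}) by $x^{-1}-z$ has the effect of inserting a factor $x_0$ under the residue. So for each $a\in V$ there is $k\in\N$, depending only on $a$ and $w_1$, such that
\begin{equation}\label{kill}
(1-zx)^k(Y'(a,x)\mu)(w_1\otimes w_2)=(1-zx)^k\mu(w_1\otimes Y_2^o(a,x)w_2)
\end{equation}
for all $\mu\in E$ and $w_2\in W_2$. Choose one $k$ that works for $u$, $v$ and the finitely many nonzero $u_iv$ with $i\ge n$. Put $p=(1-zx_1)^k(1-zx_2)^k$. By (\ref{kill}), $p\,J_n(w_1\otimes w_2)=p\,\lambda(w_1\otimes J_n^ow_2)$, where
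\begin{align*}
J_n^o={}&(x_1-x_2)^nY_2^o(v,x_2)Y_2^o(u,x_1)-(-x_2+x_1)^nY_2^o(u,x_1)Y_2^o(v,x_2)\\
&-\res_{x_0}x_0^nx_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)Y_2^o(Y(u,x_0)v,x_2).
\end{align*}
Here every product exists before multiplication by the polynomial $p$, so $p$ may be moved past the binomial series. The opposite Jacobi identity on $W_2$ (\cite{HLZ1}, Section 2) says that $J_n^o=0$. Hence
\begin{equation}\label{pJ}
p\,J_n(w_1\otimes w_2)=0.
\end{equation}

Now suppose that $(x_1-x_2)J_n=J_{n+1}=0$. Then $J_n=x_1^{-1}\delta(x_2/x_1)K(x_2)$, where
\begin{align*}
K(x_2)=\res_{x_1}J_n={}&\sum_{i\ge0}\binom ni(-x_2)^i\tau(u\otimes t^{n-i})Y'(v,x_2)\lambda\\
&-\sum_{i\ge0}\binom ni(-x_2)^{n-i}Y'(v,x_2)\tau(u\otimes t^i)\lambda-Y'(u_nv,x_2)\lambda.
\end{align*}
The second sum is finite and $\LT$ is stable, so $K(x_2)\in E((x_2))$. By (\ref{pJ}) we have $(1-zx_2)^{2k}K(x_2)(w_1\otimes w_2)=0$ in the field $\C((x_2))$. Since $w_1$ and $w_2$ are arbitrary, $K=0$ and $J_n=0$.

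The other axioms for a weak module hold on all of $E$. Every weak module in $E$ satisfies (T) by definition, so $\LT$ is the largest one. \epfv

\subsection{Proof of Theorem \ref{iso}}

We use one of the two actions on Li's regular representation \cite{L1}. Since \cite{L1} treats vertex operator algebras, and since we need to keep track of degrees, we include a proof.

Let $\D$ be the space of $\alpha\in W_2^*$ with the following property. For each $v\in V$ there are $k,N\in\N$ such that, for every $w\in W_2$, the series $\alpha(Y_2(v,t)w)$ is the expansion at $0$ of a function $F_\alpha(v,w;t)\in R$ of degree at most $N$ with a pole of order at most $k$ at $z$. Let $\D(v,N)$ be the subspace of $\D$ on which a given $N$ works for a given $v$. Define $Y_\D(v,x)\alpha\in W_2^*((x))$ by
\[
(Y_\D(v,x)\alpha)(w)=F_\alpha(v,w;z+x).
\]

\begin{lemma}\label{regular}
The pair $(\D,Y_\D)$ is a vertex algebra module, and each $\D(u,N)$ is a submodule.
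\end{lemma}
\pf Clearly $Y_\D(\vac,x)=1$. Let $\alpha\in\D(u,N)$, $v\in V$ and $w\in W_2$. Choose $k$ as in the definition for both $u$ and $v$, and $n\in\N$ with $u_iv=0$ for $i\ge n$. The series
\[
G(t_1,t_2)=(t_1-t_2)^n(t_1-z)^k(t_2-z)^k\alpha(Y_2(u,t_1)Y_2(v,t_2)w)
\]
is unchanged when the two vertex operators are interchanged. In the displayed order, the powers of $t_2$ are bounded below and those of $t_1$ are at most $n+k+N$. In the other order, the powers of $t_1$ are bounded below and those of $t_2$ are bounded above. So $G$ is a Laurent polynomial. Put
\[
H(t_1,t_2)=\frac{G(t_1,t_2)}{(t_1-t_2)^n(t_1-z)^k(t_2-z)^k}.
\]

The expansion of $H$ in $\C(t_2)((t_1))$ is $F_\alpha(v,Y_2(u,t_1)w;t_2)$. Hence
\[
(Y_\D(v,x_2)\alpha)(Y_2(u,t_1)w)=H(t_1,z+x_2)\in\C[[t_1,x_2]][t_1^{-1},x_2^{-1}].
\]
The coefficient of $x_2^j$ on the right is the expansion at $0$ of an element of $R$, in the variable $t_1$, of degree at most $N$ and with a pole of order at most $n+2k+j$ at $z$. These bounds do not depend on $w$, and the argument applies to every $u$. So the coefficients of $Y_\D(v,x_2)\alpha$ lie in $\D$, and indeed in $\D(u,N)$.

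It also follows that $(Y_\D(u,x_1)Y_\D(v,x_2)\alpha)(w)$ is the expansion in $\C((x_1))((x_2))$ of
\[
H(z+x_1,z+x_2)\in\C[[x_1,x_2]][x_1^{-1},x_2^{-1},(x_1-x_2)^{-1}].
\]
By symmetry, the product in the other order is the expansion in $\C((x_2))((x_1))$. Next, multiply the Jacobi identity on $W_2$ by $x_0^n$ and take $\res_{t_1}$. This gives
\[
x_0^nY_2(Y(u,x_0)v,t_2)w=\big((t_1-t_2)^nY_2(u,t_1)Y_2(v,t_2)w\big)\big|_{t_1=t_2+x_0}.
\]
So $F_\alpha(Y(u,x_0)v,w;t_2)$ is the expansion of $H(t_2+x_0,t_2)$ in $\C(t_2)((x_0))$. Therefore $(Y_\D(Y(u,x_0)v,x_2)\alpha)(w)$ is the expansion of $H(z+x_2+x_0,z+x_2)$ in $\C((x_2))((x_0))$. The three-term delta-function identity, applied to these three expansions of one element, is the Jacobi identity for $Y_\D$. \epfv

\noindent{\it Proof of Theorem \ref{iso}}\hspace{2ex}
Let $W$ be a vertex algebra module. Call a linear map $\phi:W\to\D$ {\it bounded} if for each $v\in V$ its image lies in some $\D(v,N)$. To $\lambda\in(W\otimes W_2)^*$ associate the map $\phi(w)=\lambda(w\otimes\cdot)$. By Lemma \ref{rational}, this identifies $\LT(W,W_2)$ with the bounded maps $W\to\D$ commuting with the nonnegative modes, and $\comp(W,W_2)$ with the bounded homomorphisms. (The bound on poles at $z$ required in the definition of $\D$ comes from (\ref{defect}) and the truncation of $Y(v,x)w$.)

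Let $\phi:W_1\to\D$ be bounded and commute with the nonnegative modes. By Proposition \ref{universal}, $\phi=\tilde\phi\circ\iota$ for a unique homomorphism $\tilde\phi:\widetilde W_1\to\D$. The image of $\tilde\phi$ is generated by that of $\phi$, and the spaces $\D(v,N)$ are submodules. So $\tilde\phi$ is bounded. Conversely, the composite of a bounded homomorphism with $\iota$ is bounded and commutes with the nonnegative modes. This proves bijectivity. Formulas (\ref{Y'}) and (\ref{L'}) use only the nonnegative modes and $\mathfrak{sl}(2)$ on the first factor, and $\iota$ commutes with these. So the bijection commutes with $Y'$ and the $L'(j)$. \epfv

\subsection{Proof of Theorem \ref{one}}

The main step is to show that each fixed element of $W_1\otimes W_2$ is annihilated by the components of $M$ of sufficiently low weight. A finite-dimensional component forces certain finite differences of products of two modes to vanish, and an interpolation argument turns this into the required statement. Similar finite differences were used by Billig and Futorny \cite{BF} for modules over Lie algebras of vector fields. The theorem may also be compared with the result of \cite{MZ} on simple Virasoro modules having a finite-dimensional weight space.

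For $v\in V$ and an indeterminate or scalar $q$, define an operator on $W_1$ by
\[
v\{q\}=\sum_{i\ge0}\binom qi z^{-i}v_i.
\]
For each $w\in W_1$, the vector $v\{q\}w$ is a polynomial in $q$. For $n\in\Z$,
\begin{equation}\label{Delta}
\Delta_n(v)=z^nv\{n\}\otimes1+1\otimes v_n.
\end{equation}
The commutator formula on $W_1$ gives
\begin{equation}\label{expo}
[v\{q\},Y_1(a,x)]=(1+x/z)^qC_{v,a}(q,x),\qquad C_{v,a}(q,x)=\sum_{i\ge0}\binom qi(z+x)^{-i}Y_1(v_ia,x),
\end{equation}
with all binomials expanded at $x=0$. The last sum is finite, so $C_{v,a}$ is a polynomial in $q$.

Let $\K=\C(s)$ be the field of rational functions in a new variable.

\begin{lemma}\label{interp}
Let $\theta:\K\otimes W_1\to\K$ be $\K$-linear, and let $u,v\in V$ and $\kappa\in\K$. Suppose that the polynomials $\theta(u\{\kappa-q\}v\{q\}w)\in\K[q]$, $w\in W_1$, have bounded degree. Then for $2\le l\le r$, $a^1,\dots,a^r\in V$ and $w\in W_1$,
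\[
\theta\big(C_{u,a^1}(\kappa-q,x_1)Y_1(a^2,x_2)\cdots C_{v,a^l}(q,x_l)\cdots Y_1(a^r,x_r)w\big)=0,
\]
where the factors other than the first and the $l$-th are the $Y_1(a^i,x_i)$.
\end{lemma}
\pf Work over the field $\LL=\K((x_1))\cdots((x_r))$. Put $X_0=1$ and $X_i=1+x_i/z$ for $1\le i\le r$. For $q\in\N$ consider
\[
\theta\big(u\{\kappa-q\}v\{q\}Y_1(a^1,x_1)\cdots Y_1(a^r,x_r)w\big)\in\LL.
\]
By the uniform bound on degrees, this is a polynomial function of $q$ with coefficients in $\LL$. Move $v\{q\}$ and then $u\{\kappa-q\}$ to the right, using (\ref{expo}). The expression becomes
\[
\sum_{i,j=0}^rX_i^\kappa\,(X_j/X_i)^q\,P_{ij}(q),\qquad P_{ij}\in\LL[q].
\]
The term $(i,j)$ comes from bracketing $u\{\kappa-q\}$ with the $i$-th factor and $v\{q\}$ with the $j$-th; the index $0$ means that the operator acts on $w$. In particular $P_{1l}$ is the polynomial in the statement. The ratio $X_l/X_1$ is different from $1$ and from every other ratio $X_j/X_i$. Over a field of characteristic zero, the functions $q\mapsto q^k\rho^q$ on $\N$, for $k\in\N$ and $\rho\ne0$, are linearly independent. Hence $P_{1l}=0$. \epfv

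From now on $M$ is as in Theorem \ref{one}.

\begin{lemma}\label{pointwise}
Let $\beta\in\tilde A$, $h\in\C$ and $y\in W_1\otimes W_2$. Then all elements of $M^{(\beta)}_{[h-m]}$ vanish on $y$ when $m\in\Z$ is sufficiently large.
\end{lemma}
\pf Write $M_m=M^{(\beta)}_{[h-m]}$, and let $S$ be the space of $y$ for which the conclusion holds. Fix $w_2\in W_2$. Let $\mathcal S$ be the set of $w(s)\in\K\otimes W_1$ such that $M_m$ annihilates $w(m)\otimes w_2$ for all sufficiently large integers $m$. This is a $\K$-subspace. Let $\theta$ be any $\K$-linear functional on $\K\otimes W_1$ that vanishes on $\mathcal S$.

\medskip
{\it Step 1. For doubly homogeneous $u,v\in V$, the hypothesis of Lemma \ref{interp} holds with $\kappa=s+e$ for some $e\in\Z$.}

By (\ref{degrees}), the spaces $M_m\circ\Delta_p(u)\Delta_q(v)$ with $p+q=m+e$ all lie in one component $P$ of $M$, which depends on $e$ but not on $m$, $p$ or $q$. By hypothesis we can choose $e$ so that $P$ is finite-dimensional. Choose finitely many tensors $y_1^j\otimes y_2^j$ such that no nonzero element of $P$ vanishes on all of them. Choose $N$ so that $u_n$ and $v_n$ annihilate $w_2$ and all the $y_2^j$ for $n\ge N$. Choose $K$ larger than the total degrees of the polynomials $u\{p\}v\{q\}y_1^j$.

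Let $q\ge N$ and $m+e-q-K\ge N$. For $\mu\in M_m$ put
\[
\nu=\mu\circ\sum_{i=0}^K(-1)^i\binom Ki\Delta_{m+e-q-i}(u)\Delta_{q+i}(v)\in P.
\]
If $y_2$ is $w_2$ or one of the $y_2^j$, then (\ref{Delta}) gives, for every $w\in W_1$,
\[
\nu(w\otimes y_2)=z^{m+e}\mu\Big(\sum_{i=0}^K(-1)^i\binom Kiu\{m+e-q-i\}v\{q+i\}w\otimes y_2\Big).
\]
On $y_1^j\otimes y_2^j$ this is a $K$-th difference of a polynomial of degree less than $K$, so it vanishes. Hence $\nu=0$. Now take $y_2=w_2$. We find that for all $w\in W_1$ and all integers $q\ge N$,
\[
\sum_{i=0}^K(-1)^i\binom Kiu\{s+e-q-i\}v\{q+i\}w\in\mathcal S.
\]
So $\theta(u\{s+e-q\}v\{q\}w)$ has degree less than $K$ in $q$, for every $w$.

\medskip
{\it Step 2. For each $b\in V^+$ there is $r$ such that $b_{n_1}\cdots b_{n_r}W_1\otimes W_2\subset S$ for all $n_1,\dots,n_r\in\Z$.}

Write $b=\sum_ju^j_{k_j}a^j$, a finite sum with $k_j\ge0$ and the $u^j$ doubly homogeneous. Choose $d\in\N$ with $u^j_ia^j=0$ for all $j$ and all $i>d$, and set $r=d+2$. Abbreviate $C_{u^j,a^j}$ to $C_j$. For indices $j_1,\dots,j_r$ and $w\in W_1$ consider
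\[
T(q_1,\dots,q_r)=\theta\big(C_{j_1}(q_1,x_1)\cdots C_{j_r}(q_r,x_r)w\big)\in\LL[q_1,\dots,q_r].
\]
By Step 1 and Lemma \ref{interp}, for each $l=2,\dots,r$ there is $\kappa_l\in\K$ such that $T$ vanishes when $q_1=\kappa_l-q_l$. As a polynomial in $q_1$ over $\LL(q_2,\dots,q_r)$, $T$ therefore has $d+1$ distinct roots. Its degree is at most $d$, so $T=0$.

The products $\binom{q_1}{i_1}\cdots\binom{q_r}{i_r}$ are linearly independent. Hence
\[
\theta\big(Y_1(u^{j_1}_{i_1}a^{j_1},x_1)\cdots Y_1(u^{j_r}_{i_r}a^{j_r},x_r)w\big)=0
\]
for all $i_1,\dots,i_r\ge0$. Take $i_l=k_{j_l}$ and sum over $j_1,\dots,j_r$. This gives $\theta(b_{n_1}\cdots b_{n_r}w)=0$. Since $\theta$ was any functional vanishing on $\mathcal S$, the vector $b_{n_1}\cdots b_{n_r}w$ lies in $\mathcal S$. Since $w_2$ was arbitrary and $r$ depends only on $b$, Step 2 follows.

\medskip
{\it Step 3.} If $V^+=V$, take $b=\vac$ to obtain $S=W_1\otimes W_2$.

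If $V$ is conformal, take $b=\omega=\frac12\omega_1\omega$. Every $L(n)$ is a multiple of a commutator of two Virasoro operators, hence a linear combination of products of $r$ of them. So $L(n)W_1\otimes W_2\subset S$ for all $n$. The operator $L'(0)$ is the transpose of
\[
\Delta_1(\omega)=(L(0)+zL(-1))\otimes1+1\otimes L(0).
\]
If $(L(0)-h_2)^kw_2=0$, it follows that $(\Delta_1(\omega)-h_2)^k(w_1\otimes w_2)\in S$ for every $w_1$. But $(L'(0)-h_2)^k$ maps $M_m$ onto itself whenever $h-m\ne h_2$. Therefore $w_1\otimes w_2\in S$. Such tensors span $W_1\otimes W_2$. \epfv

\noindent{\it Proof of Theorem \ref{one}}\hspace{2ex}
Let $Z^{(\beta)}_{[n]}$ be the quotient of $W_1\otimes W_2$ by the common kernel of the elements of $M^{(\beta)}_{[n]}$. It is finite-dimensional if $M^{(\beta)}_{[n]}$ is, and it is zero only if $M^{(\beta)}_{[n]}=0$. Put $Z=\coprod Z^{(\beta)}_{[n]}$. For $v\in V^{(\alpha)}_{(d)}$, formula (\ref{degrees}) shows that $\Delta_k(v)$ induces maps
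\[
Z^{(\beta)}_{[n]}\to Z^{(\beta-\alpha)}_{[n+d-k-1]}.
\]
The operator $\partial=L(-1)\otimes1+1\otimes L(-1)$, whose transpose is $L'(1)$, induces maps $Z^{(\beta)}_{[n]}\to Z^{(\beta)}_{[n+1]}$. On $W_1\otimes W_2$, and hence on $Z$,
\begin{equation}\label{Zrel}
[\partial,\Delta_k(v)]=-k\Delta_{k-1}(v),\qquad[\Delta_j(u),\Delta_k(v)]=\sum_{i\ge0}\binom ji\Delta_{j+k-i}(u_iv).
\end{equation}

Each element of $Z$ is annihilated by $\Delta_k(v)$ for large $k$. Indeed, for large $k$ the vector $\Delta_k(v)(w_1\otimes w_2)$ is a linear combination of the finitely many nonzero $v_iw_1\otimes w_2$, $i\ge0$. By Lemma \ref{pointwise}, their classes in $Z^{(\beta-\alpha)}_{[n+d-k-1]}$ vanish for large $k$.

We claim that for each doubly homogeneous $v$, each $\beta$ and each $h$,
\begin{equation}\label{claim}
\Delta_k(v)Z^{(\beta)}_{[h-m]}=0\ \mbox{ for all }k\ge0,\ \mbox{ when $m$ is sufficiently large.}
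\end{equation}
After shifting $h$ by an integer we may assume that $Z^{(\beta)}_{[h]}$ is finite-dimensional. Then there is $m_0\in\N$ such that $\Delta_j(v)$ annihilates it for all $j\ge m_0$. Let $m\ge m_0$ and $y\in Z^{(\beta)}_{[h-m]}$. Suppose that $\Delta_k(v)y\ne0$ for some $k\ge0$, and take the largest such $k$. The first relation in (\ref{Zrel}) gives
\[
\Delta_{k+m}(v)\partial^my=(k+1)(k+2)\cdots(k+m)\Delta_k(v)y\ne0.
\]
This is impossible, since $\partial^my\in Z^{(\beta)}_{[h]}$. So (\ref{claim}) holds.

If $V$ is conformal, (\ref{claim}) for $\Delta_1(\omega)$ says that $L'(0)$ annihilates $M^{(\beta)}_{[h-m]}$ for large $m$. This space is then zero as soon as $h-m\ne0$.

If $V^+=V$, write $\vac$ as a finite sum of elements $u_na$ with $n\ge0$ and $u$, $a$ doubly homogeneous. As in (\ref{invert}), the second relation in (\ref{Zrel}) gives
\[
\Delta_{-1}(u_na)=\sum_{i=0}^n(-1)^i\binom ni[\Delta_{n-i}(u),\Delta_{i-1}(a)].
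\]
By (\ref{claim}), for large $m$ the operator $\Delta_{n-i}(u)$ annihilates both $Z^{(\beta)}_{[h-m]}$ and its image under $\Delta_{i-1}(a)$. So the identity operator $\Delta_{-1}(\vac)$ vanishes on $Z^{(\beta)}_{[h-m]}$. Hence $M^{(\beta)}_{[h-m]}=0$ for large $m$. \epfv

\end{document}
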